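\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand\A{\mathrm{A}} \newcommand\AGL{\mathrm{AGL}} \newcommand\Alt{\mathrm{Alt}} \newcommand\Aut{\mathrm{Aut}}
\newcommand\Cay{\mathrm{Cay}} \newcommand\D{\mathrm{D}} \newcommand\FF{\mathbb{F}} \newcommand\Ga{\Gamma}
\newcommand\GL{\mathrm{GL}} \newcommand\Nor{\mathbf{N}} \newcommand\PGL{\mathrm{PGL}} \newcommand\PSL{\mathrm{PSL}}
\newcommand\Sy{\mathrm{S}} \newcommand\Sym{\mathrm{Sym}} \newcommand\ZZ{\mathrm{C}}
\newcommand\eps{\varepsilon} \newcommand\ord{\operatorname{ord}} \newcommand\wh{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Cubic nonnormal Cayley graphs]{The classification of cubic nonnormal Cayley graphs on nonabelian simple groups}
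\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the connected cubic nonnormal Cayley graphs on finite nonabelian simple groups. Apart from two known graphs on $\A_{47}$, they are Cayley graphs on $\A_{2^m-1}$ with $m\geqslant4$, parametrized by explicit families of polynomials over $\FF_2$. We determine their isomorphisms, automorphism groups and vertex stabilizers, and count them asymptotically: there are $\Theta(2^{m(m+12)/20})$ of them on $\A_{2^m-1}$.
\end{abstract}

\maketitle

\section{Introduction}

Groups and graphs are finite throughout, and graphs are simple and undirected. For a group $G$ and a set $S=S^{-1}$ of nonidentity elements, the \emph{Cayley graph} $\Cay(G,S)$ has vertex set $G$ and edges $\{u,su\}$ with $u\in G$ and $s\in S$. We regard $G$ as a group of automorphisms of this graph, acting by right multiplication. By Godsil~\cite{Godsil1981}, its normalizer in the full automorphism group is $G\rtimes\Aut(G,S)$, where $\Aut(G,S)$ is the stabilizer of $S$ in $\Aut(G)$. Following Xu~\cite{Xu1998}, the graph is \emph{normal} if this normalizer is the full automorphism group.

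For connected cubic Cayley graphs on nonabelian simple groups, normality is the rule. There are exactly two nonnormal arc-transitive ones, both on $\A_{47}$~\cite{XFWX2005,XFWX2007}. Any other nonnormal example must be on $\A_{2^m-1}$ or on a group of Lie type in characteristic $2$~\cite{FLWX2002,ZF2010}. Examples on $\A_{15}$ and $\A_{31}$ were found in~\cite{LLW2013}. Then Chen, Xia and Zhou~\cite{CXZ} constructed one example on $\A_{2^m-1}$ for each $m\geqslant4$, with automorphism group $\A_{2^m}$, answering a question from~\cite{FLX2008}. Very recently Li, Zhou, Li and Yu~\cite[Corollary~1.4]{LZLY} proved that the $\A_{2^m-1}$ with $m\geqslant4$ are the only nonabelian simple groups with a connected nonnormal Cayley digraph of out-valency $2$. A cubic example that is not arc-transitive yields such a digraph, with connection set $\{xy,xz\}$ in the notation of Section~\ref{sec:proof}. So the following is a quick consequence of these works.

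\begin{theorem}\label{thm:known}
\emph{(\cite{CXZ,LZLY})} A nonabelian simple group has a connected cubic nonnormal Cayley graph that is not arc-transitive if and only if it is $\A_{2^m-1}$ for some $m\geqslant4$.
\end{theorem}

This identifies the groups, but not the graphs.

\begin{question}\label{qes}
What are the connected cubic nonnormal Cayley graphs on nonabelian simple groups, what are their automorphism groups, and how many are there?
\end{question}

Our main result answers Question~\ref{qes}. It uses the following notions from Section~\ref{sec:construction}. A \emph{symmetric system} $c$ of length $m$ is a list of polynomials $c_\delta\in\FF_2[t]$; it defines a group $H(c)$ of order $2^m$ and a quadratic map $Q$. A \emph{triple} $(c,p,\eps)$ consists of such a system, a palindromic polynomial $p$ of degree $m$, and $\eps\in\{0,1\}$. Being \emph{admissible} is an explicit condition on these polynomials.

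\begin{theorem}\label{thm:main}
Apart from the two arc-transitive graphs on $\A_{47}$, the connected cubic nonnormal Cayley graphs on nonabelian simple groups are, up to isomorphism, precisely the graphs $\Ga(c,p,\eps)$ on $\A_{2^m-1}$ of Construction~\ref{con}, where $(c,p,\eps)$ is an admissible triple of length $m\geqslant4$. With $q=Q(p/(1+t))$, the following hold.
\begin{itemize}
\item[(a)] The triples giving a graph isomorphic to $\Ga(c,p,\eps)$ are exactly $(c,p,\eps)$ and $(c,p+(1+t)q,\eps)$.
\item[(b)] $\Aut(\Ga(c,p,\eps))$ is $\A_{2^m}$ if $q\neq0$, and $\A_{2^m}\times\ZZ_2$ if $q=0$. The former occurs for every $m\geqslant4$, and the latter occurs if and only if $m$ is even and $m\geqslant6$.
\item[(c)] The vertex stabilizers of these graphs on $\A_{2^m-1}$ are, up to isomorphism, exactly the following, where $c$ is a symmetric system of length $m$:
\begin{itemize}
\item[(i)] $H(c)$, where $m$ is even or $c_\delta(1)=1$ for some $\delta$;
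\item[(ii)] $H(c)\times\ZZ_2$, where $m$ is even and $Q(b)=0$ for some palindrome $b$ of degree $m-1$.
\end{itemize}
\item[(d)] The number of isomorphism classes of these graphs on $\A_{2^m-1}$ is
\[
N(m)=(1+o(1))\,2^{\lfloor m/2\rfloor}\sum_{r=1}^{\lfloor m/3\rfloor}2^{\lfloor(m-2r+1)^2/4\rfloor-\lfloor(m-3r+1)^2/4\rfloor}=\Theta\bigl(2^{m(m+12)/20}\bigr).
\]
\end{itemize}
\end{theorem}

The connection set of $\Ga(c,p,\eps)$ consists of three involutions exactly when $\eps=0$. The graphs of~\cite{CXZ} are of this kind and have stabilizer $\D_8\times\ZZ_2^{m-3}$, the simplest of the groups $H(c)$.

The groups $H(c)$ are not new. They are the nonabelian \emph{concentric} groups of Maru\v{s}i\v{c} and Nedela~\cite{MN2001}, and go back to Glauberman~\cite{Glauberman1971} and Djokovi\'c~\cite{Djokovic1980}; Zhou~\cite{Zhou2025} has shown that all of them are stabilizers of tetravalent half-arc-transitive graphs. Adjoining a shift permutation to the regular representation of such a group is a known strategy~\cite{Spiga2016}, and Xia, Zhang and Zhou~\cite{XZZ} used the O'Nan--Scott theorem to give sufficient conditions for the resulting group to be alternating. The main new step here is a necessary and sufficient condition, Theorem~\ref{thm:alt}. Lemma~\ref{lem:module} and the argument for Lemma~\ref{lem:reduction} come from~\cite{LZLY}. The proofs depend on the classification of finite simple groups, through~\cite{Guralnick1983} and the arc-transitive case.

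Section~\ref{sec:construction} defines the graphs. Section~\ref{sec:conn} shows that admissibility is exactly what is needed to generate the alternating group, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\section{Construction of $\Ga(c,p,\eps)$}\label{sec:construction}

Polynomials and rational functions are over $\FF_2$, in the variable $t$. For a rational function $\rho$, let $\rho_i$ and $\rho^{(i)}$ be the coefficients of $t^i$ in its expansions at $0$ and at $\infty$, respectively. Let $\ord\rho$ be the least exponent in the first expansion and $\deg\rho$ the greatest in the second, and put $\overline\rho(t)=\rho(1/t)$. The \emph{reverse} of a polynomial $p$ with $p_0=1$ is $p^\dagger=t^{\deg p}\overline p$, and $p$ is a \emph{palindrome} if $p^\dagger=p$.

A \emph{system of length $m$} is a list $c=(c_1,\dots,c_{m-1})$ of polynomials such that, for some integer $r\geqslant1$ and $d=m-r$,
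\[
c_\delta=0\ \text{ for }\delta<d,\qquad c_d\neq0,\qquad\text{all exponents in $c_\delta$ lie in }[r,\delta-r].
\]
Thus $m\geqslant3r$. Put $c^\dagger_\delta=t^\delta\overline{c_\delta}$, and call $c$ \emph{symmetric} if $c^\dagger=c$. Let $D$ be the greatest common divisor of the $c_\delta$ with all factors $t$ removed, so that $\deg D\leqslant m-3r$. Let $M$ be the span of $t^r,\dots,t^d$. Setting $c_\delta=0$ for $\delta\notin[1,m-1]$, define
\[
\beta(\rho,\sigma)=\sum_{i,j}\rho^{(j)}\sigma_i\,t^ic_{j-i}\quad\text{and}\quad Q(\rho)=\beta(\rho,\rho).
\]
The sum is finite, $\beta$ is $\FF_2$-bilinear, and the following are immediate.
\begin{itemize}
\item[(B1)] $\beta(t\rho,t\sigma)=t\beta(\rho,\sigma)$. If $\ord\sigma=0$, then $\beta(\rho,\sigma)$ is $0$ when $\deg\rho<d$ and is $c_d$ when $\deg\rho=d$.
\item[(B2)] If $\deg\rho<m$ and $\ord\sigma\geqslant0$, then $\beta(\rho,\sigma)$ is a multiple of $D$ with exponents in $[r,d-1]$, and it depends only on the $\rho^{(j)}$ with $j\geqslant d$ and the $\sigma_i$ with $i<r$.
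\item[(B3)] If $c$ is symmetric, then $\overline{\beta(\rho,\sigma)}=\beta(\overline\sigma,\overline\rho)$.
\end{itemize}

Let $H=H(c)$ be the set of symbols $[p]$, where $p$ is a polynomial of degree less than $m$, with the product
\begin{equation}\label{eq:prod}
[p][p']=[p+p'+\beta(p,p')].
\end{equation}
By (B2) this is a nonabelian group of order $2^m$. The elements $a_i=[t^i]$ are involutions, and
\[
[p]=a_0^{p_0}a_1^{p_1}\cdots a_{m-1}^{p_{m-1}},\qquad [a_i,a_{i+\delta}]=[t^ic_\delta],\qquad [p]^2=[Q(p)].
\]
The subgroup $Z=\langle a_r,\dots,a_{d-1}\rangle$ is central, and both $Z$ and $H/Z$ are elementary abelian. The map $\varphi\colon[p]\mapsto[tp]$ is an isomorphism from $K_0=\langle a_0,\dots,a_{m-2}\rangle$ to $K_1=\langle a_1,\dots,a_{m-1}\rangle$.

An element $g$ of a group containing $H$ (or a quotient of $H$) is a \emph{shift} if $a_i^g=a_{i+1}$ for $0\leqslant i\leqslant m-2$. Given a shift, we put $a_i=a_0^{g^i}$ for all integers $i$, and $[p]=a_0^{p_0}a_1^{p_1}\cdots$ for all polynomials $p$. Then~\eqref{eq:prod} remains valid when $\deg p<m$ and $\deg p'=m$.

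A \emph{datum} is a pair $(c,w)$, where $c$ is a system of length $m$ and $w$ is a polynomial of degree $m$ with $w_0=1$. Given a datum, let $H$ act on $\Omega=H$ by right multiplication, write $\omega$ for the point $1$, and define $g\in\Sym(\Omega)$ by
\[
k\mapsto k^\varphi\quad\text{and}\quad a_{m-1}k\mapsto[w+t^m]k^\varphi\quad\text{for }k\in K_0.
\]
Then $g$ is a shift, and both $g$ and $[w]$ fix $\omega$. Put
\[
g'=g[w]^{-1}\quad\text{and}\quad Y=\langle H,g\rangle.
\]

\begin{lemma}\label{lem:univ}
Suppose that $H$ acts on a set $\Lambda$ with a shift $g$, and that $\lambda\in\Lambda$ is fixed by $g$ and $[w]$. Then the map $\Omega\to\Lambda$, $h\mapsto\lambda^h$, commutes with the actions of $H$ and $g$.
\end{lemma}

\begin{proof}
For $k\in K_0$ we have $\lambda^{kg}=\lambda^{k^\varphi}$ and $\lambda^{a_{m-1}kg}=\lambda^{[w]a_mk^\varphi}=\lambda^{[w+t^m]k^\varphi}$.
\end{proof}

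We say that a regular group $H$ and two permutations $g,g'$ fixing a common point \emph{have datum} $(c,w)$ if $H$ can be identified with $H(c)$ so that $g$ is a shift and $g'^{-1}g=[w]$. By Lemma~\ref{lem:univ}, the datum determines $(H,g,g')$ up to permutation isomorphism.

\begin{lemma}\label{lem:even}
We have $HgH=Hg\cup Hg'$ and $Y_\omega=\langle g,g'\rangle$. If $m\geqslant4$, then $Y\leqslant\Alt(\Omega)$.
\end{lemma}

\begin{proof}
The element $a_d=a_{d-1}^g$ is central in $H^g$ but not in $H$. Hence $H\cap H^g=K_1$, $|HgH|=2|H|$ and $[w]\neq1$. Now $g'=a_{m-1}g[w+t^m]^{-1}$ lies in $HgH$, while $g$ and $g'$ are distinct and fix $\omega$. So $HgH=Hg\cup Hg'=gH\cup g'H$. It follows that $Y=\langle g,g'\rangle H$, whence $Y_\omega=\langle g,g'\rangle$.

Identify $\Omega$ with $\FF_2^m$ by taking coefficients. By~\eqref{eq:prod}, $g$ is affine on each coset of $K_0$. Thus $g$ is the product of a permutation acting affinely on each of these two cosets and a cyclic shift of the coordinates. For $m\geqslant4$ the groups $\AGL_{m-1}(2)$ and $\GL_m(2)$ are perfect, so $g$ is even. Each $a_i$ is a product of $2^{m-1}$ transpositions.
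\end{proof}

\begin{lemma}\label{lem:dual}
Let $m\geqslant4$, let $q=Q(w/(1+t))$ and let $w^*=w+(1+t)q$. Then $(H,g^{-1},g'^{-1})$ has datum $(c^\dagger,w^\dagger)$, and $(H,g',g)$ has datum $(c,w^*)$. If $q=0$, then the inner automorphism of $H$ induced by some involution, viewed as a permutation of $\Omega$, interchanges $g$ and $g'$ by conjugation.
\end{lemma}

\begin{proof}
For the first claim, use the generators $a_{m-1},\dots,a_0$ in this order, and note that $g'g^{-1}=a_{m-1}^{w_m}\cdots a_{-1}^{w_0}$.

Choose a polynomial $b$ with $(1+t)b\equiv w\pmod M$. Then $Q(b)=q$ by (B2). For $e\in M$, equation~\eqref{eq:prod} gives
\begin{align*}
[b][e][tb]^{-1}&=[(1+t)b+e+tq+\beta(b,tb)],\\
[b]^{-1}[e][tb]&=[(1+t)b+e+q+\beta(b,tb)].
\end{align*}
Choose $e$ so that the first element is $[w]$; the second is then $[w^*]$. By changing the coefficients $b_r,\dots,b_{d-1}$ we may assume that $e\in\{0,t^{r+1}\}$. As $m\geqslant4$, we have $r+1<d$, so $[e]$ commutes with $a_0,\dots,a_m$. Now
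\[
g'=g[tb][e][b]^{-1}=[b]g[e][b]^{-1}\quad\text{and}\quad g^{-1}g'=[w]^{-1}=[b][w^*][b]^{-1}.
\]
Hence $(H,g',g)$ has datum $(c,w^*)$ with respect to the generators $[b]a_i[b]^{-1}$. If $q=0$, then $w^*=w$ and $[b]^2=1$, and Lemma~\ref{lem:univ} gives the last claim.
\end{proof}

We now define admissibility. Let $f$ be a polynomial of degree $s\geqslant0$ with $f_0=1$. Call $f$ \emph{singular} if $Q(wh/f)=0$ for every polynomial $h$ with $\deg h<s$; in particular, $1$ is singular. Put
\[
e_f=\sum_{0\leqslant i<j\leqslant s}f_if_j\,\beta(t^iw/f,t^jw/f),\qquad c^f_\delta=f\beta(t^\delta/f,1/f)\quad(0<\delta<m+s).
\]
By (B2), $e_f$ is a multiple of $D$ lying in $M$, and both $e_f$ and the singularity of $f$ depend on $w$ only through its class modulo $M$. The datum $(c,w)$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] If an irreducible polynomial $\gamma\neq t$ is singular or divides $D$, then $\gamma$ does not divide $w+e_\gamma$.
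\item[(A2)] There are no singular $f$ and integer $k\geqslant2$ such that $w+e_f$ and all the $c^f_\delta$ lie in $\FF_2[t^k]$, and $c^f_\delta=0$ whenever $k\nmid\delta$.
\end{itemize}
This is a finite test, as singular polynomials have degree less than $r$ (Lemma~\ref{lem:singular}).

A \emph{triple of length $m\geqslant4$} is $(c,p,\eps)$, where $c$ is a symmetric system of length $m$, $p$ is a palindrome of degree $m$, and $\eps\in\{0,1\}$. Its datum is $(c,w)$, where
\[
w=p+\eps q\quad\text{and}\quad q=Q(p/(1+t)),
\]
and the triple is \emph{admissible} if this datum is. By (B2) and (B3) we have $q=Q(w/(1+t))$ and $t^{m-1}\overline q=q$. Hence $w^\dagger=w$ if $\eps=0$, and $w^\dagger=w^*$ if $\eps=1$. By Lemma~\ref{lem:dual}, there is therefore a permutation $x$ of $\Omega$ that fixes $\omega$, normalizes $H$ and satisfies
\begin{equation}\label{eq:x}
(g^x,g'^x)=
\begin{cases}
(g^{-1},g'^{-1})&\text{if }\eps=0,\\
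(g'^{-1},g^{-1})&\text{if }\eps=1.
\end{cases}
\end{equation}

\begin{construction}\label{con}
For an admissible triple $(c,p,\eps)$, let
\[
\Ga(c,p,\eps)=\Cay(\Alt(\Omega\setminus\{\omega\}),\{x,xg,xg'\}).
\]
\end{construction}

Lemma~\ref{lem:graph} will show that this is well defined.

\section{Connectivity of $\Ga(c,p,\eps)$}\label{sec:conn}

In view of Lemma~\ref{lem:even}, connectivity will come from the following theorem, which needs no symmetry assumption.

\begin{theorem}\label{thm:alt}
Let $(c,w)$ be a datum of length $m\geqslant4$. Then $Y=\Alt(\Omega)$ if and only if $(c,w)$ is admissible.
\end{theorem}

It follows from Lemmas~\ref{lem:imprim}--\ref{lem:converse} below.

\subsection{Technical lemmas}

The first two lemmas are known.

\begin{lemma}\label{lem:concentric}
Let $H$ be a core-free subgroup of order $2^m$ in a group $\langle H,g\rangle$, with $|H:H\cap H^g|=2$. Then $H$ is generated by involutions $a_0,\dots,a_{m-1}$ with $a_i^g=a_{i+1}$ for $i<m-1$ and $|\langle a_i,\dots,a_j\rangle|=2^{j-i+1}$ for $i\leqslant j$. These involutions are unique, and $\langle a_{m-1}\rangle=H\cap H^g\cap\dots\cap H^{g^{m-1}}$. Either $H$ is elementary abelian, or $H=H(c)$ with these generators for some system $c$.
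\end{lemma}

\begin{proof}
The existence of the $a_i$ is a lemma of Sims; see~\cite[Lemma~2.2]{LZLY}. By induction, $H\cap\dots\cap H^{g^i}=\langle a_i,\dots,a_{m-1}\rangle$, which gives uniqueness. The last sentence is~\cite[Theorem~5.5]{MN2001}, in the form stated in~\cite[Definition~1.3]{XZZ}.
\end{proof}

\begin{lemma}\label{lem:module}
\emph{(\cite[Proposition~2.5]{LZLY})} In the setting of Lemma~\ref{lem:concentric}, $H$ acts trivially on every irreducible $\FF_2\langle H,g\rangle$-module $V$ of dimension at most $m$.
\end{lemma}

\begin{proof}
Let $V_i$ be the fixed space of $\langle a_0,\dots,a_{i-1}\rangle$. Then $V=V_0\geqslant\dots\geqslant V_m\neq0$, so $V_i=V_{i+1}$ for some $i<m$. As $V_{i+1}\leqslant V_i^g$, this subspace is $g$-invariant. It is fixed pointwise by $a_0$, hence by $H$, and so it equals $V$.
\end{proof}

\begin{lemma}\label{lem:regular}
Two regular elementary abelian $2$-groups on the same set that share a subgroup of index $2$ are equal.
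\end{lemma}

\begin{proof}
Let $C$ be the common subgroup, and take points $\lambda$ and $\mu$ in different $C$-orbits. In either group, the element sending $\lambda$ to $\mu$ interchanges $\lambda^k$ and $\mu^k$ for all $k\in C$.
\end{proof}

Let $H=H(c)$ have a shift $g$. For polynomials $b$ and $h$ with $\deg b+\deg h\leqslant m$, put $b\circ h=[b]^{h_0}[tb]^{h_1}[t^2b]^{h_2}\cdots$. By~\eqref{eq:prod} and (B2),
\begin{equation}\label{eq:circ}
b\circ h=\Bigl[bh+\sum_{i<j}h_ih_j\beta(t^ib,t^jb)\Bigr].
\end{equation}

\begin{lemma}\label{lem:closed}
Let $1\neq B\leqslant H$ with $(B\cap K_0)^\varphi=B\cap K_1$. Choose $b\neq0$ of least degree with $[b]\in B$, and put $s=m-\deg b$. Then $b_0=1$, $B=\{b\circ h\mid\deg h<s\}$ has order $2^s$, and one of the following holds:
\begin{itemize}
\item[(i)] $B\cap Z=1$, and $B$ is elementary abelian;
\item[(ii)] $B\cap Z\neq1$, $\deg b<d$, $H=BZ$, $b$ divides $D$, and $B=\{[bh]\mid\deg h<s\}$.
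\end{itemize}
If $B=L\cap H$ for a subgroup $L$ normalized by $g$, then every $[w]\in L$ with $\deg w=m$ equals $b\circ f$ for some $f$ of degree $s$.
\end{lemma}

\begin{proof}
Minimality gives $b_0=1$, and $[t^ib]\in B$ for $0\leqslant i<s$. If $1\neq[p]\in B$ and $i=\deg p-\deg b$, then $[p][t^ib]^{-1}$ is represented by a polynomial of smaller degree. This gives the description of $B$ by induction. Similarly $[w][t^sb]^{-1}\in L\cap H$, which gives the last sentence.

If $B\cap Z=1$, then $B$ embeds in $H/Z$. Otherwise $\deg b<d-r$, so $b\circ h=[bh]$ by (B1). Every polynomial is then congruent modulo $b$ to one with exponents in $[r,d-1]$, and so $H=BZ$. Hence $B$ contains all commutators of $H$, and $b$ divides $D$.
\end{proof}

\begin{lemma}\label{lem:derived}
Let $f_0=1$ and $\deg f=s$. Then $c^f$ is a system of length $m+s$ with the same $r$ as $c$, and its form $\wh\beta$ satisfies
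\begin{equation}\label{eq:derived}
\wh\beta(f\rho,f\sigma)=f\beta(\rho,\sigma)\quad\text{whenever }\deg\rho<m\text{ and }\ord\sigma\geqslant0.
\end{equation}
\end{lemma}

\begin{proof}
By (B1), $c^f_\delta=0$ for $\delta<d+s$ and $c^f_{d+s}=fc_d$. The exponents in $\beta(t^\delta/f,1/f)$ lie in $[r,\delta-s-r]$. This proves the first claim. By bilinearity and (B2), it suffices to check~\eqref{eq:derived} when $f\rho$ and $f\sigma$ are powers of $t$, and there it is the definition of $c^f$.
\end{proof}

\begin{lemma}\label{lem:singular}
Every singular polynomial has degree less than $r$. A product of distinct irreducible singular polynomials is singular.
\end{lemma}

\begin{proof}
If $\deg f\geqslant r$, take $h$ of degree $\deg f-r$ with $h_0=1$. Then $Q(wh/f)=c_d\neq0$ by (B1), so $f$ is not singular.

For singular $f$, the quadratic map $Q_w(\rho)=Q(w\rho)$ vanishes on the space $V_f=\{h/f\mid\deg h<\deg f\}$. Let $\langle\ ,\ \rangle$ be the polar form of $Q_w$, and let $T\rho$ be $t\rho$ minus its polynomial part. Then $T$ is an invertible linear map on each $V_f$. If $f$ and $f'$ are singular, and $\rho\in V_f$ and $\sigma\in V_{f'}$ both have degree $-1$, then
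\[
\langle T\rho,T\sigma\rangle=Q_w(T\rho+T\sigma)=Q_w(t(\rho+\sigma))=t\langle\rho,\sigma\rangle.
\]
Such elements span the two spaces, so the outer terms are equal on all of $V_f\times V_{f'}$. As $T$ has finite order, the form vanishes there. Thus $Q_w$ vanishes on every sum of the spaces $V_f$, and partial fractions finish the proof.
\end{proof}

\subsection{The imprimitive case}

\begin{lemma}\label{lem:imprim}
If $Y$ is imprimitive, then \emph{(A1)} fails.
\end{lemma}

\begin{proof}
Let $L$ be the stabilizer of a nontrivial block containing $\omega$. Then $g,[w]\in L$, and $B=L\cap H$ satisfies $1<B<H$. Lemma~\ref{lem:closed} gives $b$ and $f$ with $\deg b\geqslant1$, $\deg f\geqslant1$ and $[w]=b\circ f$. In case (ii) of that lemma, $b$ divides $D$, and so it divides $w$ by~\eqref{eq:circ}. Then any irreducible factor of $b$ violates (A1).

In case (i), write $f=\gamma f'$ with $\gamma$ irreducible, and define $b'$ by $[b']=b\circ f'$. Since $B$ and $B^g$ are elementary abelian, $b'\circ\gamma=b\circ f=[w]$. Moreover $b'\circ h\in B$ for $\deg h<\deg\gamma$, so $Q(b'h)=0$ for these $h$. By~\eqref{eq:circ}, $w\equiv b'\gamma\pmod M$. Hence (B2) shows that $\gamma$ is singular, and turns~\eqref{eq:circ} into $w=b'\gamma+e_\gamma$.
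\end{proof}

\subsection{The primitive case}

\begin{lemma}\label{lem:prim}
If $m\geqslant4$, $Y$ is primitive and $Y\neq\Alt(\Omega)$, then \emph{(A2)} fails.
\end{lemma}

\begin{proof}
If $Y$ were affine, then $H$ would centralize the socle by Lemma~\ref{lem:module}, and would thus be abelian. So by the O'Nan--Scott theorem~\cite[Chapter~4]{DM1996}, $Y$ has socle $T^k$ with $T$ nonabelian simple, and $Y\leqslant\Sym(\Delta)\wr\Sy_k$ acts on $\Omega=\Delta_1\times\dots\times\Delta_k$, where the $\Delta_j$ are copies of $\Delta$. Here $|\Delta|=2^n$ and $m=nk$. By Guralnick's classification of subgroups of prime power index in simple groups~\cite[Theorem~1]{Guralnick1983}, we have $n\geqslant3$, and $T$ is $\A_{2^n}$, or $\PSL_2(2^n-1)$ with $2^n-1$ prime, in its natural action. In particular, $T$ and $T^k$ have trivial centralizers in $\Sym(\Delta)$ and $\Sym(\Omega)$. The Sylow $2$-subgroups of $\PGL_2(2^n-1)$ are dihedral, whereas $H$ contains $\langle a_0,a_1,a_2\rangle\cong\ZZ_2^3$. Together with Lemma~\ref{lem:even}, this gives $k\geqslant2$.

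\smallskip\emph{Step 1: $H$ fixes each coordinate.}
Let $L$ be the kernel of $Y$ on the coordinates. Since $|Z|\geqslant2^{m/3}\geqslant2^k$, the order of $Z$ does not divide $k!$, and so $L\cap Z\neq1$. By Lemma~\ref{lem:closed}, $H=(L\cap H)Z$. Suppose that $\zeta\in Z$ moves a coordinate. Then it moves every coordinate in the same $H$-orbit $O$. Being an involution, $\zeta$ has a fixed point on $\prod_{j\in O}\Delta_j$. But it acts there as a nontrivial central element of a transitive group, a contradiction. So $H\leqslant L$, and $g$ permutes the coordinates in a $k$-cycle.

\smallskip\emph{Step 2: some element of $H\setminus K_1$ acts on only one coordinate.}
Let $F_j$ be the set of points agreeing with $\omega$ outside coordinate $j$, and let $E_j$ be the regular group induced on $F_j$ by its stabilizer in $H$. Suppose that all the $E_j$ are elementary abelian. Since $H\cap H^g$ and $H\cap H^{g'}$ have index $2$ in $H$, Lemma~\ref{lem:regular} shows that $g$ and $g'$ permute the $E_j$. Hence so does $Y_\omega$, and the group induced on $F_1$ by its stabilizer in $Y$ normalizes $E_1$. This is impossible, since that group has $T$ as a normal subgroup with trivial centralizer.

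So some $h\in H$ stabilizing some $F_j$ has $h^2\neq1$. For $i\neq j$, the central element $h^2$ fixes a point of $\Delta_i$, and therefore acts trivially on $\Delta_i$. Conjugating $h^2$ by a suitable power of $g$ gives the required element.

\smallskip\emph{Step 3: a larger system.}
Let $\wh H$ be the direct product of the projections of $H$ to the groups $\Sym(\Delta_j)$, and write $|\wh H|=2^{m+s}$. By Step~2, $H$ and $K_1$ have the same projection on all coordinates but one, so $|\wh H:\wh H\cap\wh H^g|\leqslant2$. The group $\langle\wh H,g\rangle$ normalizes $T^k$, so it has no nontrivial normal $2$-subgroup. Hence the index is $2$, and Lemma~\ref{lem:concentric} gives $\wh H=H(\wh c)$ with shift $g$ and generators $\alpha_0,\dots,\alpha_{m+s-1}$. Write $[p]_\alpha$ for words in the $\alpha_i$, and use hats for the other objects attached to $\wh c$.

Every intersection of conjugates $\wh H^{g^i}$ is the product of its projections. Applied to $\langle\alpha_{m+s-1}\rangle$, this shows that each $\alpha_i$ acts on a single coordinate, and that $\alpha_i$ and $\alpha_j$ act on the same one exactly when $i\equiv j\pmod k$. Therefore
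\begin{equation}\label{eq:inflated}
\wh c_\delta\in\FF_2[t^k]\text{ for all }\delta,\quad\text{and}\quad\wh c_\delta=0\text{ whenever }k\nmid\delta.
\end{equation}
Applied to $\wh K_0$ and $\wh K_1$, it shows that neither contains $H$, so $H\cap\wh K_i=K_i$. Thus Lemma~\ref{lem:closed} applies to $H\leqslant\wh H$. As $H$ is nonabelian, $H=\{[pf]_\alpha\mid\deg p<m\}$ for some $f$ of degree $s<\wh d$ with $f_0=1$. Since $a_0^{g^i}\in\wh H$ for $0\leqslant i<m$, we must have $a_0=[f]_\alpha$. Then~\eqref{eq:circ} gives $[p]=[pf]_\alpha$ for $\deg p\leqslant m$.

Comparing products, we get $\wh\beta(fp,fp')=f\beta(p,p')$ for polynomials $p,p'$ of degree less than $m$. Taking $(p,p')=(t^\delta,1)$ shows that $\wh d=d+s$, that is, $\wh r=r$. By (B2) the identity now extends to all $\rho,\sigma$ as in~\eqref{eq:derived}. Taking $\rho=t^\delta/f$ and $\sigma=1/f$ yields $\wh c=c^f$.

\smallskip\emph{Step 4: the stabilizer $W=\wh H_\omega$.}
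If $s=0$, put $\wh w=w$. Suppose that $s>0$. The group $W$ has order $2^s$ and meets the center of $\wh H$ trivially. By Lemma~\ref{lem:closed} applied in $\wh H$, it is elementary abelian and equals $\{\wh w\circ h\mid\deg h<s\}$ for some $\wh w$ of degree $m$. Also $[wf]_\alpha=[w]=\wh w\circ\gamma$ for some $\gamma$ of degree $s$. By~\eqref{eq:circ} and~\eqref{eq:derived},
\[
wf=\wh w\gamma+f\sum_{i<j}\gamma_i\gamma_j\beta(t^i\wh w/f,t^j\wh w/f).
\]
Since $W\cap H=1$, no $\wh wh$ with $h\neq0$ and $\deg h<s$ is divisible by $f$. So $f$ is coprime to $\wh w$, which forces $\gamma=f$. Thus $w\equiv\wh w\pmod M$, and then $\wh w=w+e_f$. As $W$ is elementary abelian,~\eqref{eq:derived} shows that $f$ is singular.

In either case $[\wh w]_\alpha$ fixes $\omega$, and no nonzero polynomial of degree less than $m$ has this property. For each residue class modulo $k$, the subword of $[\wh w]_\alpha$ with indices in that class also fixes $\omega$. So only the class of $m$ occurs, and $\wh w\in\FF_2[t^k]$. With~\eqref{eq:inflated}, this violates (A2).
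\end{proof}

\subsection{The converse}

\begin{lemma}\label{lem:converse}
If $Y=\Alt(\Omega)$, then $(c,w)$ is admissible.
\end{lemma}

\begin{proof}
As $Y$ is primitive, any nonconstant map given by Lemma~\ref{lem:univ} is injective. Suppose first that an irreducible $\gamma$ divides both $D$ and $w+e_\gamma$, and hence $w$. Let $[p]$ act on $\FF_2[t]/(\gamma)$ as translation by $p$, and $g$ as multiplication by $t$. The resulting map is nonconstant, and it is not injective as $H$ is nonabelian. This is a contradiction.

Now let $f$ be singular of degree $s$, and put $\wh w=w+e_f$ and $\wh H=H(c^f)$, with generators $\alpha_i$. By~\eqref{eq:derived}, the map $[p]\mapsto[pf]_\alpha$ embeds $H$ in $\wh H$. We construct an action of $\wh H$ with a shift $g$ on a set $\Lambda$ of size $2^m$, and a point $\lambda$ fixed by $g$ and $[\wh w]_\alpha$.

For $s=0$ take $\Lambda=\Omega$ and $\lambda=\omega$. For $s>0$, singularity and~\eqref{eq:derived} show that the $[t^i\wh w]_\alpha$ with $0\leqslant i<s$ are commuting involutions. They generate a group $W$ of order $2^s$ that lies in neither $\wh K_0$ nor $\wh K_1$ and satisfies $(W\cap\wh K_0)^{\wh\varphi}=W\cap\wh K_1$. Let $\Lambda$ be the set of right cosets of $W$, let $\lambda=W$, and define $g$ by $Wu\mapsto Wu^{\wh\varphi}$ for $u\in\wh K_0$. By~\eqref{eq:circ} and~\eqref{eq:derived}, $[w]$ acts on $\Lambda$ as $[wf]_\alpha=[\wh wf+fe_f]_\alpha=\wh w\circ f$, which fixes $\lambda$. Lemma~\ref{lem:univ} now gives a map $\Omega\to\Lambda$. It is nonconstant because $H\not\leqslant W$, and so it is a bijection. In particular $[\wh w]_\alpha\notin H$, that is, $f$ does not divide $\wh w$. This completes the proof of (A1).

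Suppose that $f$ and $k$ violate (A2). Then $k$ divides $m$. The group $H^\circ=\langle\alpha_0,\dots,\alpha_{m-1}\rangle$ is regular on $\Lambda$, and is the direct product of the groups $H_j=\langle\alpha_j,\alpha_{j+k},\dots,\alpha_{j+m-k}\rangle$ for $0\leqslant j<k$. This identifies $\Lambda$ with $H_0\times\dots\times H_{k-1}$. We have $H_j^g=H_{j+1}$ for $j<k-1$. Since $\lambda^{\alpha_m}=\lambda^{[\wh w+t^m]_\alpha}\in\lambda^{H_0}$, we also have $\lambda^{H_{k-1}g}=\lambda^{H_0}$. Hence $g$ acts as
\[
(h_0,\dots,h_{k-1})\mapsto(\psi(h_{k-1}),h_0^g,\dots,h_{k-2}^g)
\]
for some bijection $\psi\colon H_{k-1}\to H_0$. So $\langle H^\circ,g\rangle$ preserves this product decomposition. It contains the group induced by $Y$, which is doubly transitive, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The classification and parts (a) and (b) are proved in Lemmas~\ref{lem:graph}--\ref{lem:aut}, except for the existence statements. These and part (c) are in Lemma~\ref{lem:stab}, and part (d) is Lemma~\ref{lem:count}.

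\begin{lemma}\label{lem:graph}
For an admissible triple, $\Ga(c,p,\eps)$ is a well defined connected cubic nonnormal Cayley graph on $\A_{2^m-1}$. The group $\Alt(\Omega)$ acts on it vertex-transitively with stabilizer $H$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:alt} and Lemma~\ref{lem:even}, $G=\langle g,g'\rangle$ is $\Alt(\Omega\setminus\{\omega\})$. It has trivial centralizer in $\Sym(\Omega)$, so~\eqref{eq:x} determines $x$ and gives $x^2=1$. As $G$ is neither cyclic nor dihedral, $x\neq1$.

The permutation $x$ is an automorphism of $H$. The Frattini quotient of $H$ has rank at least $2r$, and has rank $m-1$ if $r=1$. So its rank is at least $3$, and $x$ fixes at least four of its elements. The centralizer of $x$ in $H$ is at least as large as that in a quotient, so its order is divisible by $4$. Hence $x$ is even, and $x\in G$.

The set $S=\{x,xg,xg'\}$ generates $G$ and is inverse-closed by~\eqref{eq:x}. It omits $1$, since neither $g$ nor $g'$ normalizes $H$. By Lemma~\ref{lem:even}, $HS=x(H\cup HgH)$ is a union of double cosets of $H$. So $u\mapsto Hu$ is an isomorphism from $\Cay(G,S)$ to the graph on the right cosets of $H$ in $\Alt(\Omega)$ in which $Hu$ and $Hu'$ are adjacent when $u'u^{-1}\in HS$. The group $\Alt(\Omega)$ acts faithfully on this graph and does not normalize $G$.
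\end{proof}

By~\cite{XFWX2005,XFWX2007}, these graphs are not arc-transitive. Conversely, let $\Ga=\Cay(G,S)$ be any connected cubic nonnormal Cayley graph on a nonabelian simple group that is not arc-transitive. Let $A=\Aut(\Ga)$, and let $v$ be the vertex $1$. By connectivity, $A_v$ is a $2$-group, and each nontrivial vertex stabilizer of a vertex-transitive subgroup of $A$ fixes exactly one neighbor. Write $S=\{x,y,z\}$, where $A_v$ fixes $v^x$. Then $x$ normalizes $A_v$. The neighbor of $v^x$ fixed by $A_v$ is both $v$ and $v^{x^2}$, so $x^2=1$. Put
\[
g=xy\quad\text{and}\quad g'=xz.
\]
Then~\eqref{eq:x} holds, with $\eps=0$ if $y$ and $z$ are involutions and $\eps=1$ if $z=y^{-1}$. So $\langle g,g'\rangle$ is normal in $G$, and hence equals $G$. If $G<X\leqslant A$, then $x$ normalizes $X_v$, and $X_v$ interchanges $v^y$ and $v^z$. Consequently
\begin{equation}\label{eq:local}
|X_v:X_v\cap X_v^g|=2,\qquad g'\in X_vgX_v,\qquad X=\langle X_v,g\rangle.
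\end{equation}
Also $|\Aut(G,S)|\leqslant2$. The next proof follows that of~\cite[Theorem~3.1]{LZLY} for valency $4$.

\begin{lemma}\label{lem:reduction}
There is a normal subgroup $X$ of $A$ with $G<X$ and $(X,G)\cong(\A_{2^m},\A_{2^m-1})$ for some $m\geqslant3$. Moreover, $|A:X|=|\Aut(G,S)|$.
\end{lemma}

\begin{proof}
Let $R$ be the largest normal $2$-subgroup of $A$. Then $|R|\leqslant|A:G|=|A_v|$. By~\eqref{eq:local} and Lemma~\ref{lem:module}, $A_v$ centralizes every chief factor of $A$ within $R$. So does $G$, because it lies in the normal closure of $A_v$, which has cyclic quotient. As $G$ is perfect, it centralizes $R$, whence $|R|\leqslant|\Nor_A(G):G|\leqslant2$.

Let $L/R$ be a minimal normal subgroup of $A/R$. Since $|A:G|$ is a power of $2$ and $L$ is not a $2$-group, $G\leqslant L$. In the same way, each simple factor of $L/R$ contains $GR/R$, so $L/R$ is simple. If $L=G\times R$, then $G$ is normal in $A$, contrary to assumption. So by~\cite[Theorem~1]{Guralnick1983}, $L/R\cong\A_{2^m}$ and $G\cong\A_{2^m-1}$ with $m\geqslant3$. In the nonsplit double cover of $\A_{2^m}$, double transpositions lift to elements of order $4$, while in $G$ they lift to involutions. Hence $L=R\times X$ with $X=[L,L]\cong\A_{2^m}$. The subgroups of index $2^m$ in $X$ are conjugate and self-normalizing. Thus $A=X\Nor_A(G)$ and $|A:X|=|\Nor_A(G):G|$.
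\end{proof}

\begin{lemma}\label{lem:classify}
The graph $\Ga$ is isomorphic to $\Ga(c,p,\eps)$ for an admissible triple, and Theorem~\ref{thm:main}\emph{(a)} holds.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of right cosets of $G$ in $X$, and let $\omega=G$. Then $X=\Alt(\Omega)$, and $H=X_v$ is regular on $\Omega$. By~\eqref{eq:local} and Lemmas~\ref{lem:concentric} and~\ref{lem:regular}, $H=H(c)$ with shift $g$ for a unique system $c$. Since $g'\in HgH=gH\cup ga_mH$ and $g'\notin gH$, we have $g'^{-1}g=[w]$ with $\deg w=m$. Here $w_0=1$, since otherwise $[w]$ would be a nontrivial element of the regular group $H^g$ fixing $\omega$. So $(H,g,g')$ has a unique datum $(c,w)$.

By~\eqref{eq:x}, $x$ interchanges $K_0$ and $K_1$. If $m=3$, these are the two four-subgroups of $H\cong\D_8$. Then $x$ fixes exactly two points of $\Omega$ and is odd, a contradiction. So $m\geqslant4$.

Now~\eqref{eq:x} and Lemma~\ref{lem:dual} show that $c$ is symmetric and that $w^\dagger=w+\eps(1+t)q$, where $q=Q(w/(1+t))$. In particular $w^\dagger\equiv w\pmod M$, so $t^{m-1}\overline q=q$ by (B2) and (B3). Hence $p=w+\eps q$ is a palindrome, and $(c,p,\eps)$ is a triple with datum $(c,w)$. It is admissible by Theorem~\ref{thm:alt}, and $\Ga\cong\Ga(c,p,\eps)$. Applied to a graph from Construction~\ref{con} with $(y,z)=(xg,xg')$, this procedure returns the original triple.

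The only choice made was the order of $y$ and $z$. By Lemma~\ref{lem:dual}, changing it replaces $p$ by $p+(1+t)q$. Finally, an isomorphism between two such graphs matches their groups $X=[A,A]$. After composing it with an element of $X$, we may assume that it matches the groups $G$, and after composing with an element of $G$, that it matches the vertices $v$. It then matches $H$, $x$ and $\{y,z\}$. This proves (a).
\end{proof}

\begin{lemma}\label{lem:aut}
Let $\Ga=\Ga(c,p,\eps)$. If $q\neq0$, then $A\cong\A_{2^m}$ and $A_v=H$. If $q=0$, then $A\cong\A_{2^m}\times\ZZ_2$, $A_v\cong H\times\ZZ_2$, and $m$ is even.
\end{lemma}

\begin{proof}
A nontrivial element of $\Aut(G,S)$ fixes $v$ and interchanges $y$ and $z$, which forces $w^*=w$. So if $q\neq0$, then $A=X$ by Lemma~\ref{lem:reduction}.

Let $q=0$. By Lemma~\ref{lem:dual}, there is an involution $h\in H$ such that the permutation $\sigma\colon u\mapsto huh$ of $\Omega$ interchanges $g$ and $g'$. It centralizes $x$, since $x^\sigma$ also satisfies~\eqref{eq:x}. It is even, being the product of a left and a right translation. The map $Hu\mapsto Hu^\sigma$ is then an involutory automorphism $\tau$ of $\Ga$ that fixes $v$ and normalizes $G$, so $\tau\notin X$. As $\tau$ induces an inner automorphism of $X$, we get $A\cong X\times\ZZ_2$. Moreover $A_v=H\times\langle\tau h\rangle$.

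Here $w=p$ and $1+t$ is singular. By (B3), $e=w+e_{1+t}$ satisfies $t^m\overline e=e$. If $m$ were odd, then $e$ would have an even number of terms, contrary to (A1).
\end{proof}

\begin{lemma}\label{lem:complete}
Let $c$ be a symmetric system of length $m\geqslant4$ with $D\in\{1,1+t\}$, and let $w$ be a palindrome of degree $m$. If $m$ is odd, suppose that $D=1$ and $Q(w/(1+t))\neq0$. Then $w$ is congruent modulo $M$ to a palindrome $p$ such that $(c,p,0)$ is admissible.
\end{lemma}

\begin{proof}
Let $\Pi$ be the set of irreducible $\gamma\neq t$ that are singular or divide $D$, and let $\pi$ be their product. Neither $\Pi$ nor the $e_\gamma$ change when we alter $w$ modulo $M$. By Lemma~\ref{lem:singular},
\begin{equation}\label{eq:pi}
\deg\pi\leqslant r-1+\deg D\leqslant m-2r-1.
\end{equation}
By (B3), $\Pi$ is closed under reversal and $e_{\gamma^\dagger}=t^m\overline{e_\gamma}$. So $\pi$ is a palindrome, and so is the product $\pi'$ of those $\gamma\in\Pi$ that do not divide $w+e_\gamma$. Let $\pi''$ be whichever of $\pi'$ and $(1+t)\pi'$ has degree congruent to $m$ modulo $2$. If $1+t\in\Pi$ does not divide $\pi'$, then $m$ and $\deg\pi'$ are both even. Hence a member of $\Pi$ divides $\pi''$ only if it divides $\pi'$. Adding $t^{(m-\deg\pi'')/2}\pi''\in M$ to $w$ therefore gives a palindrome satisfying (A1).

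If $j\geqslant r$ and $2j+\deg\pi\leqslant m$, we may further add $t^j\pi\eta$, where $\eta$ is a palindrome of degree $m-2j-\deg\pi$. This preserves (A1) and changes $w_j$ but no lower coefficient. So we may assume that $w_r=1$, and also that $w_{r+1}=1$ unless equality holds throughout~\eqref{eq:pi}.

Suppose that $f$, of degree $s$, and $k$ violate (A2). Let $\wh w=w+e_f$, and let $\wh\beta$ be the form of $c^f$. As $fc_\delta=\wh\beta(t^\delta f,f)$, the greatest common divisor of the $c^f_\delta$ is $fD$ up to a power of $t$. Hence $fD\in\FF_2[t^k]$. Now $k$ divides $m$, $d+s$ and $s+\deg D$, so $k$ divides $r+\deg D$. Also $f=f'f''$ with $f''\in\FF_2[t^k]$, where $f'=1$ if $D=1$ and $f'=1+t+\dots+t^{k-1}$ otherwise. In
\[
fe_f=\sum_{i<j}f_if_j\wh\beta(t^i\wh w,t^j\wh w)
\]
only terms with $i\equiv j\pmod k$ survive, and collecting them by residue shows that the sum lies in $f'\FF_2[t^k]$. So $e_f$, and hence $w$, lies in $\FF_2[t^k]$.

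Since $w_r=1$, it follows that $k$ divides $r$, and so $D=1$. Also $w_{r+1}=0$, so the singular polynomial $\pi$ has degree $r-1$. As $f\in\FF_2[t^k]$, the identity $fc_\delta=\wh\beta(t^\delta f,f)$ shows that all $c_\delta$ lie in $\FF_2[t^k]$ and that $c_{d+1}=0$. The function $\rho=w/\pi$ has degree $d+1$ and satisfies $\rho^{(d+1-i)}=\rho_i$. Thus $0=Q(\rho)=\rho_1(1+t)c_d$, and $\rho_1=0$. If $r=2$, then $\pi=1+t$ and so $w_1=1$, a contradiction. If $r\geqslant3$, then
\[
0=Q((1+t)\rho)=c_{d+2}+(\rho_2+t+\rho_2t^2)c_d.
\]
The terms with exponent congruent to $1$ modulo $k$ sum to $tc_d\neq0$, again a contradiction. So (A2) holds.
\end{proof}

\begin{lemma}\label{lem:stab}
Theorem~\ref{thm:main}\emph{(c)} and the existence statements in Theorem~\ref{thm:main}\emph{(b)} hold.
\end{lemma}

\begin{proof}
Let $(c,p,\eps)$ be admissible. If $m$ is odd and $c_\delta(1)=0$ for all $\delta$, then $1+t$ divides $D$, $p$ and $q$, contrary to (A1). If $q=0$, let $b$ be a palindrome of degree $m-1$ that agrees with $p/(1+t)$ modulo $t^r$; then $Q(b)=q=0$. So by Lemma~\ref{lem:aut}, every stabilizer is listed in (i) or (ii).

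Conversely, let $c$ be as in (i) or (ii). The palindrome $D$ is $D'$ or $(1+t)D'$ for a palindrome $D'$ of even degree $2n$. Replacing each $c_\delta$ by $t^nc_\delta/D'$ gives a symmetric system with the same $r$, and multiplies $\beta$ by $t^n/D'$. This multiplication, restricted to the span of the values of $\beta$ in~\eqref{eq:prod}, extends to a linear automorphism of the span of $t^r,\dots,t^{d-1}$. So the new group is isomorphic to $H(c)$. We may therefore assume that $D\in\{1,1+t\}$, with $D=1$ if $m$ is odd.

In case (ii), take the given $b$. In case (i), we choose a palindrome $b$ of degree $m-1$ with $Q(b)\neq0$. If $r=1$, any $b$ will do. If $r\geqslant2$, one of $1+t^{m-1}$ and $1+t^{r-1}+t^d+t^{m-1}$ will do, since the two values of $Q$ differ by $(1+t^{r-1})c_d$. Lemma~\ref{lem:complete} with $w=(1+t)b$ gives an admissible triple with $q=Q(b)$, and Lemma~\ref{lem:aut} gives the required stabilizer.

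Systems as in (i) clearly exist for every $m\geqslant4$. For even $m\geqslant6$, case (ii) holds with $r=2$, $c_{m-2}=t^{(m-2)/2}$, $c_{m-1}=0$ and $b=1+t^{m-1}$. For $m=4$ we have $r=1$, and so $q=c_3\neq0$.
\end{proof}

\begin{lemma}\label{lem:count}
Theorem~\ref{thm:main}\emph{(d)} holds.
\end{lemma}

\begin{proof}
For given $r$, the polynomials $c_d,\dots,c_{m-1}$ of a symmetric system range over spaces of dimensions $\lceil\ell/2\rceil$ with $m-3r<\ell\leqslant m-2r$, subject only to $c_d\neq0$. These dimensions sum to
\begin{align*}
E(r)&=\left\lfloor\frac{(m-2r+1)^2}4\right\rfloor-\left\lfloor\frac{(m-3r+1)^2}4\right\rfloor\\
&=\frac{(m+1)^2}{20}-\frac54\left(r-\frac{m+1}5\right)^2+O(1).
\end{align*}
There are $2^{\lfloor m/2\rfloor+1}$ pairs $(p,\eps)$. Hence the number of triples is $(1+o(1))2^{\lfloor m/2\rfloor+1}\sum_r2^{E(r)}$, which is $\Theta(2^{m(m+12)/20})$, and almost all triples have $m/6\leqslant r\leqslant2m/9$. By part (a), it remains to show that almost all of these are admissible with $q\neq0$.

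Fix such an $r$, fix $p$ and $\eps$, and choose $c$ uniformly at random. Let $f$ be one of the fewer than $2^r$ polynomials with $f_0=1$ and $1\leqslant\deg f<r$, and take $h$ of degree $\deg f-1$ with $h_0=1$. Then $Q(wh/f)=Q(ph/f)$ is the sum of $c_{m-1}$ and terms involving only the other $c_\delta$. It therefore vanishes with probability at most $2^{-(m-2r)/2}$. By Lemma~\ref{lem:singular}, with probability at least $1-2^{-m/18}$ the only singular polynomial is $1$, and then $q\neq0$.

Next, $c_d$ has at most $m$ irreducible factors $\gamma\neq t$. For even $\delta>d$, such a $\gamma$ cannot divide both $c_\delta$ and $c_\delta+t^{\delta/2}$. So $D=1$ with probability at least $1-m2^{-\lfloor(r-1)/2\rfloor}$. Finally, $c_{d+1}\neq0$ with probability $1-o(1)$. When all three events occur, (A1) is vacuous, and (A2) holds because $c^1=c$ and no $k\geqslant2$ divides both $d$ and $d+1$.
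\end{proof}

\begin{remark}
If $r=1$, then $1$ is the only singular polynomial, and a triple is admissible exactly when $p$ is coprime to $c_{m-1}$. This covers $m=4$ and $m=5$. For $m=4$ we have $c_3=t+t^2$, with two choices of $p$. For $m=5$, the polynomials $c_4=t^2$, $t+t^2+t^3$ and $t+t^3$ allow four, two and no choices of $p$, respectively. Hence there are exactly two connected cubic nonnormal Cayley graphs on $\A_{15}$, and exactly six on $\A_{31}$.
\end{remark}

\end{document}
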